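\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Gi}{\operatorname{Gi}}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Hydraulic Control and Maximal Exchange\\ for the Stratified Euler Equations}
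\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the hydraulic theory of steady stratified flows over long
topography of finite height. Every smooth hydraulic flow whose control
sections are nondegenerate is shown to be the limit of exact steady
solutions of the two-dimensional Euler equations. These exist in the
whole channel and for all small values of the aspect ratio, although
waves trapped between two controls can resonate. The numbers of
layers and of controls are arbitrary, each layer may be sheared and
continuously stratified, and the top may be rigid or free. The controls
determine the fluxes to all orders. In particular, the maximal exchange
flow of Farmer and Armi over a sill and a family of Smith's downslope
winds are realized by exact solutions.

\medskip
Nous justifions la th\'eorie hydraulique des \'ecoulements stratifi\'es
stationnaires sur un relief allong\'e de hauteur finie. Tout
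\'ecoulement hydraulique r\'egulier dont les sections de contr\^ole sont
non d\'eg\'en\'er\'ees est limite de solutions exactes des \'equations
d'Euler planes, qui existent pour tout rapport d'aspect assez petit. Les
contr\^oles d\'eterminent les d\'ebits \`a tout ordre. On obtient en
particulier l'\'echange maximal de Farmer et Armi au-dessus d'un seuil,
ainsi qu'une famille de vents de pente de Smith.
\end{abstract}

\section{Introduction}

\subsection{General Setting}

The transport of a stratified fluid through a strait or over a mountain
is usually computed by hydraulic theory. One takes the pressure to be
hydrostatic, so that each vertical section carries a parallel flow. A
section at which a long wave is at rest is called a \emph{control}. The
flow can pass smoothly through a control only if its fluxes and
Bernoulli constants satisfy a relation, and these relations are used to
predict the transport. The theory was developed for layered fluids by
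Long \cite{Long}, Wood \cite{Wood} and Armi and Farmer \cite{AF,FA}, and
for continuous stratifications by Benjamin \cite{Ben}, Smith
\cite{Smith} and Killworth \cite{Kil}, among others (see the monographs
\cite{Baines,PW}). Its best known prediction is the \emph{maximal
exchange} of two counterflowing layers, the standard model for the
Strait of Gibraltar. This flow has two controls, with a subcritical
region between them.

The question addressed here is whether such flows exist when the
hydrostatic assumption is dropped. Formal and numerical evidence is
plentiful. It includes the forced Korteweg--de Vries theory of Grimshaw
and Smyth \cite{GS}, the non-hydrostatic corrections of Zhu and Lawrence
\cite{ZL}, and the computations of hydraulic falls in
\cite{Forbes,DV,KB}. The closest rigorous work known to us is that of
Mielke \cite{Mielke}, who described the small steady flows of a
stratified fluid over a \emph{small} obstacle at a \emph{nearly critical}
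Froude number. Beale \cite{Beale} constructed the lee waves due to a
small pressure disturbance, and Chen, Walsh and Wheeler \cite{CWW}
obtained two-layer fronts of large amplitude over a flat bottom. The
time-dependent two-layer shallow water system is known to be consistent
with the Euler equations \cite{BLS}, but this does not produce steady
solutions. We know of no previous existence proof for a controlled
stratified Euler flow over topography of finite height, and of none for
maximal exchange.

Let $\eps$ be the ratio of the depth to the length of the topography.
Each vertical mode of the linearized problem is governed by an operator
$-\eps^2\partial_x^2+m(x)$, and the controls are the zeros of $m$. This
leads to two difficulties. First, if $m<0$ exactly between two controls,
the operator has a kernel for a sequence of values of $\eps$ tending to
zero. Such resonances are familiar in singular perturbation theory, and
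they are commonly dealt with by excluding some values of $\eps$ (see
Malchiodi and Montenegro \cite{MM}, and Karali and Sourdis \cite{KS} for
a scalar problem with crossing branches). Second, if $m<0$ everywhere,
the mode can carry lee waves to infinity, and several modes may do so at
once.

The first difficulty is removed by the controls themselves. Each of them
requires one flux parameter to be adjusted in the formal expansion. We
prove that the same parameter generates, at its control, a wave of any
prescribed small amplitude. Once these parameters are counted among the
unknowns, the linearized problem has a right inverse of norm
$O(1/\eps)$ for \emph{every} small $\eps$. The second difficulty is
resolved by the conservation of the flow force \cite{BL}, which is a
definite quadratic form on the lee waves.

Several of the tools are classical. The fluid domain is flattened by the
transformation of Dubreil-Jacotin \cite{DJ}, in a weak form similar to
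that of \cite{CW}. An expansion in the flattened domain is then
justified by elliptic estimates with sources in divergence form, as was
done for the interface operator by Bona, Lannes and Saut \cite{BLS}.
Adjusting parameters so as to cross a turning point is the principle
behind canard solutions of differential equations (see \cite{CRSS}). The
truncation of the nonlinear terms comes from center manifold theory (cf.
\cite{Mielke}).

The channel has constant width throughout. Hydraulic jumps and
degenerate controls are not treated, and nothing is claimed about
stability in time.

The rest of the Introduction sets up the equations and describes the
results. Section \ref{seclin} contains the expansion and the linear
theory. The theorems are stated and proved in Section \ref{secthm}. The
turning point estimate on which they rest is proved in Appendix
\ref{app}.

\medskip
\centerline{\it Notation}
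\smallskip

The physical coordinates are $(X,z)$. The slow variable is $x=\eps X$,
and $D=\partial_X=\eps\partial_x$. We fix $0=s_0<s_1<\dots<s_I=1$, which
divides the strip $\cS=\R\times(0,1)$ into layers. The $C^p$ and $H^p$
norms are sums of the norms over the layers, and ``smooth'' means smooth
up to the boundary of each layer. Unless otherwise stated, $C^p$ norms
refer to the variables $(x,s)$. The $L^2$ norm for $dx$ or $dx\,ds$ is
written $\Vert\cdot\Vert$, and $\langle x\rangle=(1+x^2)^{1/2}$. The
constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\eps$.

\subsection{The Equations}

In each layer, the velocity $U$, the density $\rho>0$ and the pressure
$P$ satisfy
\begin{equation}\label{euler}
 \rho\,(U\cdot\nabla)U+\nabla P=-g\rho\,{\bf e}_z,\qquad
 \nabla\cdot U=0,\qquad U\cdot\nabla\rho=0 .
\end{equation}
The bottom $z=b(\eps X)$, the interfaces and the top are streamlines,
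and $P$ is continuous across the interfaces. The top is either a
\emph{rigid lid} $z=\bar b(\eps X)$ or a \emph{free surface}. A free
surface lies under a fluid at rest of constant density $\rho_a\geq0$, so
that $P=-g\rho_az$ on it. With a lid we put $\rho_a=0$. The functions
$b$ and $\bar b$ are smooth, and constant on each of the half-lines
$\pm x\geq R$. Their variations need not be small.

\subsection{Transformation of the Equations}

Write the streamlines as $z=h(x,s)$, $0\leq s\leq1$, where $h$ is
continuous, $h_s>0$, and the interfaces correspond to $s=s_i$. The
velocity is
$$
 U=\frac{q(s)}{h_s}\,(1,Dh),
$$
where the flux density $q$ does not vanish. Its sign may change from one
layer to the next. The density $\rho$ and the Bernoulli function
$B=P+g\rho z+\frac12\rho|U|^2$ are smooth functions of $s$ alone. Set
$$
 K=\rho q^2,\qquad \gamma=g(\rho-\rho_a),\qquad
 \Pi=P+g\rho_az=B-\gamma h-K\,\frac{1+(Dh)^2}{2h_s^2}.
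$$
The last two equations of (\ref{euler}) and the component of the first
along $U$ then hold identically. Since $U$ is never vertical, it only
remains to impose the vertical momentum balance
$$
 D\Big(\frac{K\,Dh}{h_s}\Big)+\Pi_s+\gamma h_s=0 .
$$
In addition $\Pi$ must be continuous, and it must vanish on a free
surface.

Let $V$ be the space of continuous functions $\varphi$ on $[0,1]$ with
$\varphi_s\in L^2$ and $\varphi(0)=0$, and with $\varphi(1)=0$ in the
case of a lid. We let $K>0$ and $B$ depend smoothly on a parameter
$\lambda\in\R^\kappa$ near $0$, whereas $\rho$, $b$ and $\bar b$ are
fixed. For $h\in C^2$, the Euler system is equivalent to
\begin{equation}\label{E}
 \langle E_\eps(h,\lambda),\varphi\rangle:=
 \iint_{\cS}\Big(\frac{K\,Dh}{h_s}\,D\varphi+\Pi\varphi_s
 -\gamma h_s\varphi\Big)\,ds\,dx=0
\end{equation}
for all $\varphi\in C^\infty_c(\R;V)$, together with
\begin{equation}\label{bc}
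 h(x,0)=b(x),\qquad\mbox{and}\quad h(x,1)=\bar b(x)\mbox{ in the case of a lid.}
\end{equation}
A layer in which $\rho$ and $B$ are constant is irrotational.

\subsection{Hydraulic Flows and their Controls}

A continuous function $H(s)$, smooth and with $H_s>0$ in each layer, is
a \emph{parallel flow} if
$$
 e(H,\lambda)[\varphi]:=\int_0^1\Big(\Big(B-\gamma H-\frac{K}{2H_s^2}\Big)
 \varphi_s-\gamma H_s\varphi\Big)ds=0\qquad\mbox{for all }\varphi\in V.
$$
This is equation (\ref{E}) with $\eps=0$.

\begin{definition}
A \emph{hydraulic flow} is a smooth function $h_0(x,s)$ which satisfies
(\ref{bc}), is independent of $x$ for $\pm x\geq R$, and is such that
each $h_0(x,\cdot)$ is a parallel flow with $\lambda=0$.
\end{definition}

To such a flow we associate the form and the weight
$$
 a_x(v,\varphi)=\int_0^1\Big(\frac{K}{(\partial_sh_0)^3}\,v_s\varphi_s
 -\gamma\,(v\varphi)_s\Big)ds,\qquad r=\frac{K}{\partial_sh_0}.
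$$
The \emph{vertical modes} $\varphi_j(x,\cdot)\in V$ are defined by
$$
 a_x(\varphi_j,\varphi)=m_j(x)\int_0^1r\varphi_j\varphi\,ds
 \quad(\varphi\in V),\qquad \int_0^1r\varphi_j^2\,ds=1.
$$
The function $\pi_j=K(\partial_sh_0)^{-3}\partial_s\varphi_j-\gamma\varphi_j$
is continuous in $s$, vanishes on a free surface, and satisfies
\begin{equation}\label{SL}
 \partial_s\pi_j=-\gamma\,\partial_s\varphi_j-m_jr\varphi_j .
\end{equation}
Thus $(\varphi_j,\pi_j)$ solves a linear first order system with
$\varphi_j(0)=0$. It follows that $\pi_j(0)\neq0$ and that the
eigenvalues $m_1<m_2<\cdots$ are simple. Hence $m_j$ and $\varphi_j$ are
smooth in $x$, and constant for $\pm x\geq R$. By the min-max principle
we may fix $J$ such that $m_{J+1}\geq1$ on $\R$.

\begin{definition}\label{defreg}
The mode $j$ is \emph{subcritical} at $x$ if $m_j(x)<0$, and the flow is
\emph{supercritical} at $x$ if $m_1(x)>0$. A \emph{control} is a point
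$x_k$ at which some eigenvalue $m_{j(k)}$ vanishes. The flow $h_0$ is
\emph{regular} if it has exactly $\kappa$ controls, if
$m_{j(k)}'(x_k)\neq0$ at each of them, and if the $\kappa\times\kappa$
matrix
$$
 T_{kl}=\partial_{\lambda_l}e\big(h_0(x_k,\cdot),0\big)
 \big[\varphi_{j(k)}(x_k,\cdot)\big]
$$
is invertible.
\end{definition}

\begin{remark}
The last condition says that the $\kappa$ control relations determine
the $\kappa$ parameters at first order (see Lemma \ref{fold}). It is a
condition on the hydraulic problem alone, and it does not involve
$\eps$.
\end{remark}

\begin{example}\label{ex2}
Consider two homogeneous irrotational layers under a lid, with densities
$\rho_1>\rho_2$, velocities $u_i$ and thicknesses $d_i$. The index $1$
refers to the lower layer. The only negative term in $a_x(v,v)$ is
$-g(\rho_1-\rho_2)v(s_1)^2$, so that $m_2>0$. Minimizing with $v(s_1)$
fixed shows that $m_1$ has the sign of
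$$
 \frac{\rho_1u_1^2}{d_1}+\frac{\rho_2u_2^2}{d_2}-g(\rho_1-\rho_2).
$$
The controls are therefore the sections where the composite Froude
number equals one.
\end{example}

The controls of a regular flow lie in $(-R,R)$. By the implicit function
theorem, there are thus locally unique parallel flows $H_\pm(\lambda)$,
smooth in $\lambda$, which satisfy (\ref{bc}) at $x=\pm R$ and
$H_\pm(0)=h_0(\pm R,\cdot)$.

\subsection{Principal Results}

Let $h_0$ be a regular hydraulic flow. It determines formal series
$\sum\eps^{2i}h_i$ and $\sum\eps^{2i}\lambda_i$ (Proposition
\ref{formal}). The following is proved about them.
\begin{enumerate}
\item \emph{Existence} (Theorem \ref{main}). For every small $\eps$, the
Euler equations have a steady solution with these expansions, uniformly
in the whole channel. It has no waves at one end, which may be chosen
freely. If $h_0$ is supercritical at one section at least, it has no
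waves at either end.
\item \emph{Selection of the fluxes} (Theorem \ref{select}). Every
slowly varying family of solutions which converges to $h_0$ has the same
expansions.
\item \emph{Maximal exchange} (Theorem \ref{exch}). Let the bottom have
a unique deepest point and a unique sill crest, both nondegenerate. The
doubly controlled two-layer flow is then regular for all ratios of the
densities and of the fluxes, and so it is realized by exact solutions.
The same holds under a free surface when the density contrast is small.
\item \emph{Downslope winds} (Theorem \ref{wind}). An explicit family of
Smith's flows of a continuously stratified fluid is realized by exact
solutions.
\end{enumerate}
The applications display the two difficulties as follows.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Controls & Mode trapped & Modes subcritical\\
 & & between controls & everywhere\\
\hline
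Exchange, rigid lid & 2 & yes & none\\
Exchange, free surface & 2 & yes & one\\
Downslope winds & 1 & no & arbitrarily many\\
\hline
\end{tabular}
\end{center}

\section{Asymptotic Expansions and the Linearized Operator}\label{seclin}

In this section $h_0$ is a fixed regular hydraulic flow.

\subsection{The Hydraulic Expansion}

Since $\int_0^1f\varphi=\int_0^1(\int_s^1f)\varphi_s$ for $\varphi\in V$,
it is enough to consider sources in divergence form.

\begin{lemma}\label{linhyd}
Let $p\geq1$, and let $x$ range over $[-R,R]$ or over $\R$. For
$f\in C^{p+1}$ there are a unique $V$-valued $w\in C^p$ and a unique
$\ell\in\R^\kappa$ such that, for all $x$ and all $\varphi\in V$,
\begin{equation}\label{lh}
 a_x(w,\varphi)+\ell\cdot\partial_\lambda e(h_0(x,\cdot),0)[\varphi]
 =\int_0^1f\varphi_s\,ds .
\end{equation}
They satisfy $\Vert w\Vert_{C^p}+|\ell|\lesssim\Vert f\Vert_{C^{p+1}}$.
If $f$ is independent of $x$ for $\pm x\geq R$, then so is $w$.
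\end{lemma}

\begin{proof}
Taking $x=x_k$ and $\varphi=\varphi_{j(k)}$ determines $T\ell$, and
hence $\ell$. The equation then reads
$a_x(w,\varphi)=\int\tilde f\varphi_s$, where
$\tilde f=f-\ell\cdot\partial_\lambda\big(B-K/(2(\partial_sh_0)^2)\big)$.
For $j\leq J$, the component of $w$ along $\varphi_j$ must be
$m_j^{-1}\int\tilde f\,\partial_s\varphi_j$. By the choice of $\ell$,
the numerator vanishes at the zeros of $m_j$. These zeros are simple, so
the division costs one derivative. On the $r$-orthogonal complement of
$\varphi_1,\dots,\varphi_J$ the form $a_x$ is coercive. This gives $w$
as a $C^p$ function of $x$ with values in $V$. Finally,
$\pi=K(\partial_sh_0)^{-3}w_s-\gamma w-\tilde f$ satisfies
$\pi_s=-\gamma w_s$, from which the derivatives in $s$ are bounded by
induction.
\end{proof}

For smooth $h$ one has
$\langle E_\eps(h,\lambda),\varphi\rangle=\iint f\varphi_s$, with
\begin{equation}\label{rep}
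 f=\Pi-\int_s^1\Big(\gamma h_s+\eps^2\partial_x\Big(\frac{Kh_x}{h_s}\Big)\Big)ds' .
\end{equation}
In the case of a lid we subtract from $f$ its mean in $s$. The function
$f$ is then determined by the functional, and the two will be
identified. Notice that $f$ depends smoothly on $\eps^2$.

\begin{proposition}\label{formal}
There are unique smooth $V$-valued functions $h_i$ and unique
$\lambda_i\in\R^\kappa$, $i\geq1$, such that for every $N$ the sums
$$
 h^{(N)}=\sum_{i=0}^N\eps^{2i}h_i,\qquad
 \lambda^{(N)}=\sum_{i=1}^N\eps^{2i}\lambda_i
$$
satisfy $E_\eps(h^{(N)},\lambda^{(N)})=O(\eps^{2N+2})$ in every $C^p$.
The $h_i$ are independent of $x$ for $\pm x\geq R$.
\end{proposition}

\begin{remark}\label{first}
The first non-hydrostatic correction to the fluxes is given by
$$
 (T\lambda_1)_k=\int_0^1K\Big(\partial_x\Big(\frac{h_x}{h_s}\Big)\varphi_{j(k)}
 +\frac{h_x^2}{2h_s^2}\,\partial_s\varphi_{j(k)}\Big)ds,
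 \qquad h=h_0,\quad x=x_k .
$$
\end{remark}

\begin{proof}
The coefficient of $\eps^{2i}$ in (\ref{rep}) vanishes exactly when
$(h_i,\lambda_i)$ solves (\ref{lh}) with a source determined by the
preceding terms. This source is smooth and independent of $x$ for
$\pm x\geq R$, so Lemma \ref{linhyd} applies.
\end{proof}

\subsection{A Family of Approximate Solutions}

Choose disjoint compact intervals $I_k\subset(-R,R)$, centered at the
$x_k$, on which $m'_{j(k)}\neq0$. Choose smooth functions $\theta_k$,
supported in the interior of $I_k$, with $\theta_k(x_k)=1$. Let
$(w_k,\ell_k)$ solve (\ref{lh}) with right-hand side
$\theta_k\int r\varphi_{j(k)}\varphi$. Let $\chi_\pm(x)$ be smooth,
equal to $0$ for $\pm x\leq R$ and to $1$ for $\pm x\geq R+1$. For fixed
$N$ and small $\tau\in\R^\kappa$, define
\begin{align*}
 \lambda_{app}(\tau)&=\lambda^{(N)}+\sum_k\tau_k\ell_k,\\
 h_{app}(\tau)&=(1-\chi_+-\chi_-)\Big(h^{(N)}+\sum_k\tau_kw_k\Big)
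 +\sum_\pm\chi_\pm H_\pm(\lambda_{app}(\tau)).
\end{align*}
Then $h_{app}(\tau)$ satisfies (\ref{bc}). The residual
$\cR(\tau)=E_\eps(h_{app}(\tau),\lambda_{app}(\tau))$ is smooth in
$(x,s,\eps^2,\tau)$ and vanishes for $|x|\geq R+1$. For $\pm x\geq R$,
the form $a_x$ is nondegenerate, so that
$H_\pm(\lambda^{(N)})=h^{(N)}+O(\eps^{2N+2})$ and
$\ell_k\cdot\partial_\lambda H_\pm(0)=w_k$ there. Consequently, in every
$C^p$,
\begin{equation}\label{res}
 \cR(0)=O(\eps^{2N+2}),\qquad
 \partial_{\tau_k}\cR(0)=\Big(\varphi\mapsto\iint\theta_kr\varphi_{j(k)}\varphi\Big)+O(\eps^2).
\end{equation}
A change of the fluxes has thus been converted into a source located at
the controls.

\subsection{Inversion of the Linearized Operator}

Let $L=\partial_hE_\eps(h_{app}(0),\lambda_{app}(0))$. With
$h=h_{app}(0)$, one has
\begin{multline}\label{L}
 \langle Lv,\varphi\rangle=\iint\Big(\frac K{h_s}Dv\,D\varphi
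 -\frac{K\,Dh}{h_s^2}(v_sD\varphi+Dv\,\varphi_s)\\
 +K\frac{1+(Dh)^2}{h_s^3}v_s\varphi_s-\gamma(v\varphi)_s\Big).
\end{multline}
The operator to be inverted is
$$
 \cL(v,\tau)=Lv+\tau\cdot\partial_\tau\cR(0).
$$
We use the weight
$$
 \omega=e^{\langle x\rangle}\quad\mbox{if $h_0$ is supercritical somewhere},
 \qquad \omega=e^{-x}\quad\mbox{otherwise}.
$$
Let $H^1_\omega$ be the space of functions of $x$ with norm
$\Vert\omega(\alpha,D\alpha)\Vert$, and $\cH^1_\omega$ the space of
$V$-valued functions with norm $\Vert\omega(v,Dv,v_s)\Vert$. The duals
of $H^1_{1/\omega}$ and $\cH^1_{1/\omega}$ are denoted by
$H^{-1}_\omega$ and $\cH^{-1}_\omega$. The main estimate concerns a
single mode; its proof is given in Appendix \ref{app}.

\begin{proposition}\label{scalar}
For $j\leq J$ and all small $\eps$, the operator
$$
 (\alpha,(\tau_k)_{j(k)=j})\longmapsto
 -D^2\alpha+m_j\alpha+\sum_{j(k)=j}\tau_k\theta_k,
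 \qquad \alpha\in H^1_\omega,
$$
has a linear right inverse on $H^{-1}_\omega$ of norm $O(1/\eps)$.
\end{proposition}

The modes are coupled at order $\eps$, which is too large to be treated
as a perturbation. Since the $m_j$ are distinct, the coupling can be
removed by a conjugation of adiabatic type.

\begin{proposition}\label{inv}
For all small $\eps$, the operator
$\cL:\cH^1_\omega\times\R^\kappa\to\cH^{-1}_\omega$ has a linear right
inverse of norm $O(1/\eps)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Block form.} Write
$v=\sum_{j\leq J}\alpha_j(x)\varphi_j+v^\perp$, where $v^\perp(x,\cdot)$
is $r$-orthogonal to $\varphi_1,\dots,\varphi_J$. Split the test
function likewise as $\sum_{j\leq J}\beta_j\varphi_j+\varphi^\perp$.
These splittings are bounded uniformly in $\eps$. In (\ref{L}) we have
$h=h_0+O(\eps^2)$, $\lambda=O(\eps^2)$ and $Dh=O(\eps)$. The terms which
involve only $\alpha$ and $\beta$ are therefore, up to a form of norm
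$O(\eps^2)$,
$$
 \int\big(D\alpha\cdot D\beta+m\alpha\cdot\beta
 +\eps\,\Gamma\alpha\cdot D\beta+\eps\,\Gamma\beta\cdot D\alpha\big)dx .
$$
Here $m={\rm diag}(m_1,\dots,m_J)$ and
$$
 \Gamma_{ij}=\int_0^1\Big(r\,\partial_x\varphi_j
 -\frac{K\partial_xh_0}{(\partial_sh_0)^2}\,\partial_s\varphi_j\Big)\varphi_i\,ds .
$$
The mixed terms are $O(\eps)$, because $a_x(\varphi_j,v^\perp)=0$ and
$\int r\varphi_jDv^\perp ds=-\eps\int\partial_x(r\varphi_j)v^\perp ds$.
In view of (\ref{res}), the operator $\cL$ acts on
$((\alpha,\tau),v^\perp)$ as
\begin{equation}\label{block}
 \begin{pmatrix}\cM+O(\eps^2)&O(\eps)\\ O(\eps)&Q\end{pmatrix},\qquad
 \cM(\alpha,\tau)=\cM_0(\alpha,\tau)+\eps\,\Omega D\alpha .
\end{equation}
The matrix $\Omega=\Gamma^T-\Gamma$ has zero diagonal, and
$$
 \cM_0(\alpha,\tau)=M_0\alpha+\sum_k\tau_k\theta_k{\bf e}_{j(k)},
 \qquad M_0=-D^2+m .
$$
By Proposition \ref{scalar}, $\cM_0$ has a right inverse of norm
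$O(1/\eps)$.

{\bf Step 2.} \emph{Decoupling.} The operator $(1-D^2)^{-1}$ is the
convolution with $(2\eps)^{-1}e^{-|x|/\eps}$. Hence
$\Lambda=D(1-D^2)^{-1}$ is uniformly bounded on $H^{\pm1}_\omega$ and on
the weighted $L^2$ space, where its commutator with $m$ is $O(\eps)$.
Define
$$
 C_{ij}=\frac{m_j-1}{m_i-m_j}\,\Omega_{ij}\quad(i\neq j),\qquad C_{ii}=0,
$$
so that $(m-1)C=(C+\Omega)(m-1)$. Writing $M_0=(1-D^2)+(m-1)$, we find
that, as operators from $H^1_\omega$ to $H^{-1}_\omega$,
\begin{align*}
 M_0C\Lambda+\Omega D&=(C+\Omega)D+(m-1)C\Lambda+O(\eps)\\
 &=(C+\Omega)\Lambda M_0+O(\eps).
\end{align*}
Since $\Lambda\theta_k=O(\eps)$, it follows that
$$
 \cM\big((1+\eps C\Lambda)\alpha,\tau\big)
 =\big(1+\eps(C+\Omega)\Lambda\big)\cM_0(\alpha,\tau)+O(\eps^2)(\alpha,\tau).
$$
Composing with the right inverse of $\cM_0$ gives $1+O(\eps)$. By a
Neumann series, any operator of the form $\cM+O(\eps^2)$ thus has a
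right inverse of norm $O(1/\eps)$.

{\bf Step 3.} \emph{The high modes.} G{\aa}rding's inequality and
$m_{J+1}\geq1$ give
$\langle Qv^\perp,\omega^2v^\perp\rangle\gtrsim\Vert v^\perp\Vert^2_{\cH^1_\omega}$,
the terms which contain $D\omega$ being $O(\eps)$. By the Lax--Milgram
lemma, $Q^{-1}=O(1)$. The Schur complement of $Q$ in (\ref{block}) is
then $\cM+O(\eps^2)$, and Step 2 concludes the proof.
\end{proof}

The nonlinear problem requires more regularity. Fix an integer $p\geq4$.
For $n\in\Z$, let $\cS_n=\{|X-n|<1,\ 0<s<1\}$. Denote by $|v|_n$ the
$H^{p+1}(\cS_n)$ norm and by $[F]_n$ the $H^p(\cS_n)$ norm. All norms on
$\cS_n$ are taken \emph{in the variables} $(X,s)$. A pair $F=(F_1,F_2)$
defines the functional $\iint(F_1D\varphi+F_2\varphi_s)$. The space
$\cX$ of $V$-valued functions and the space $\cY$ of pairs are given by
the norms
$$
 \Vert v\Vert_{\cX}^2=\sum_n\omega(\eps n)^2|v|_n^2,\qquad
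 \Vert F\Vert_{\cY}^2=\sum_n\omega(\eps n)^2[F]_n^2 .
$$
A weak solution of $Lv=F$ satisfies the usual local estimate
\begin{equation}\label{loc}
 |v|_n\lesssim\sum_{|n'-n|\leq1}\big([F]_{n'}+\Vert v\Vert_{H^1(\cS_{n'})}\big).
\end{equation}
Indeed, the principal part of (\ref{L}) is uniformly elliptic in
$(X,s)$, and its coefficients have uniformly bounded derivatives in each
layer. Difference quotients in $X$ preserve $V$ and give the tangential
derivatives. The equation, solved for $v_{ss}$ in each layer, gives the
others.

\begin{corollary}\label{cor}
For all small $\eps$, there is a linear right inverse
$\cL^{-1}:\cY\to\cX\times\R^\kappa$ of norm $O(1/\eps)$.
\end{corollary}

\begin{proof}
Let $\Vert F\Vert_\cY=1$. Since $dx=\eps\,dX$, the norm of $F$ in
$\cH^{-1}_\omega$ is $O(\eps^{1/2})$. Proposition \ref{inv} gives a
solution with $\Vert v\Vert_{\cH^1_\omega}+|\tau|\lesssim\eps^{-1/2}$.
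Apply (\ref{loc}) to $Lv=F-\tau\cdot\partial_\tau\cR(0)$ and sum over
$n$. The return to the measure $dX$ costs another factor $\eps^{-1/2}$.
\end{proof}

\section{Controlled Solutions of the Euler Equations}\label{secthm}

\subsection{Existence for All Small Aspect Ratios}

\begin{theorem}\label{main}
Let $h_0$ be a regular hydraulic flow. For every sufficiently small
$\eps>0$ there is a solution $(h_\eps,\lambda_\eps)$ of
(\ref{E})--(\ref{bc}), with $h_\eps\in C^3$ and $\partial_sh_\eps>0$,
which has the following properties.
\begin{enumerate}
\item[i.] For all $N$ and $p$, as $\eps\to0$,
$$
 \Vert h_\eps-h^{(N)}\Vert_{C^p(\cS)}+|\lambda_\eps-\lambda^{(N)}|=O(\eps^{2N+2}).
$$
\item[ii.] $h_\eps-H_-(\lambda_\eps)$ and its first derivatives decay
exponentially as $x\to-\infty$.
\item[iii.] If $h_0$ is supercritical at some section, the same is true
of $h_\eps-H_+(\lambda_\eps)$ as $x\to+\infty$.
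\end{enumerate}
\end{theorem}

\begin{remark}
The two ends can be exchanged by the symmetry $x\mapsto-x$. When
\emph{iii} does not apply, \emph{i} shows that the lee waves are smaller
than any power of $\eps$, uniformly up to infinity.
\end{remark}

\begin{proof}
Fix $N\geq4$, take $p=N$ in the definition of $\cX$ and $\cY$, and set
$\eta=\eps^{2N-1}$. We look for $h=h_{app}(\tau)+v$ and
$\lambda=\lambda_{app}(\tau)$.

{\bf Step 1.} \emph{A truncated problem.} Write
$$
 E_\eps(h,\lambda)=\cR(\tau)+Lv+\cN(v,\tau).
$$
The terms of (\ref{E}) which contain $\gamma$ are linear in $h$ and
independent of $\lambda$. Hence $\cN$ is a pair of smooth functions of
$(x,s,\tau,Dv,v_s)$, with uniformly bounded derivatives when the last
three arguments are small. It vanishes for $v=0$, and its derivative in
$v$ vanishes for $(v,\tau)=0$. As $H^p(\cS_n)$ is an algebra,
\begin{equation}\label{lip}
 [\cN(v,\tau)-\cN(v',\tau')]_n\lesssim\eta\,|v-v'|_n+|v'|_n|\tau-\tau'|
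\end{equation}
whenever $|v|_n$, $|v'|_n$, $|\tau|$ and $|\tau'|$ are $O(\eta)$.

Let $\sum_n\chi(X-n)=1$ with $\chi\in C_c^\infty(-1,1)$, and define
$$
 \Theta v=\sum_n\chi(X-n)\min\big(1,\eta/|v|_n\big)\,v .
$$
The radial projection onto a ball of a Hilbert space is $1$-Lipschitz,
so
$$
 |\Theta v|_n\lesssim\eta,\qquad
 |\Theta v-\Theta v'|_n\lesssim\sum_{|n'-n|\leq1}|v-v'|_{n'} .
$$
Moreover, $\Theta v=v$ for $X\leq n$ if $|v|_{n'}\leq\eta$ for all
$n'\leq n$. Consider the map
$$
 (v,\tau)\longmapsto-\cL^{-1}\big(\cR(\tau)-\tau\cdot\partial_\tau\cR(0)+\cN(\Theta v,\tau)\big)
$$
on the ball of radius $\eps\eta$ in $\cX\times\R^\kappa$. By (\ref{res})
and Corollary \ref{cor}, the image of the origin has norm
$O(\eps^{-1}\eps^{-1/2}\eps^{2N+2})=O(\eps^{3/2}\eta)$. By (\ref{lip}),
the Lipschitz constant is
$O\big(\eps^{-1}(\eps^{-1/2}\eps\eta+\eta)\big)=o(1)$. There is thus a
fixed point, and it satisfies
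\begin{equation}\label{trunc}
 \cR(\tau)+Lv+\cN(\Theta v,\tau)=0,\qquad |\tau|\leq\eps\eta,\qquad
 |v|_n\leq\frac{\eps\eta}{\omega(\eps n)}.
\end{equation}
It solves the Euler equations provided that $|v|_n\leq\eta$ for all $n$.
This is clear if $\omega=e^{\langle x\rangle}$. In Steps 2 and 3 we
prove it for $\omega=e^{-x}$. In that case (\ref{trunc}) gives
\begin{equation}\label{start}
 |v|_n\lesssim\eps\eta\qquad\mbox{for }\eps n\leq R+4 .
\end{equation}

{\bf Step 2.} \emph{Reduction to the lee waves.} For $x\geq R+1$ we have
$Lv=-\cN(\Theta v,\tau)$, and $[\cN(\Theta v,\tau)]_n\lesssim\eta^2$. In
this region $L$ is given by
$\iint r^+Dv\,D\varphi+\int a^+(v,\varphi)\,dx$, where $r^+$ and $a^+$
are the weight and the form of the parallel flow $H_+(\lambda^{(N)})$.
The corresponding eigenvalues $m_j^+$ are bounded away from zero. Split
$v$, orthogonally for the weight $r^+$, as
$$
 v=\sum_{m_j^+<0}\alpha_j(X)\varphi_j^+(s)+v_h,\qquad\mbox{and set}\quad
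 \cE(X)=\sum_{m_j^+<0}\big((D\alpha_j)^2+|m_j^+|\alpha_j^2\big).
$$
The form $a^+$ is coercive on the component $v_h$. We test the equation
with $\tilde\chi^2e^{-2c|X-n|}v_h$. Here $c>0$ is small and fixed, and
$\tilde\chi$ rises from $0$ to $1$ on the unit $X$-interval to the right
of $x=R+1$. This is allowed for $\eps<c$, since
$|v|_n\leq\eps\eta e^{\eps n}$. The terms which contain $D\tilde\chi$
are bounded by (\ref{start}), and we obtain
\begin{equation}\label{vh}
 \Vert v_h\Vert_{H^1(\cS_n)}\lesssim\eps\eta+\eta^2\lesssim\eps\eta
 \qquad\mbox{for }\eps n\geq R+2 .
\end{equation}
The other components satisfy $-D^2\alpha_j+m_j^+\alpha_j=O(\eta^2)$
pointwise. Together with (\ref{loc}), this yields
\begin{equation}\label{vE}
 |D\sqrt{\cE}|\lesssim\eta^2\quad(x\geq R+1),\qquad
 |v|_n\lesssim\sqrt{\cE(n)}+\eps\eta\quad(\eps n\geq R+3).
\end{equation}

{\bf Step 3.} \emph{The flow force.} Suppose that $|v|_n>\eta$ for some
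$n$, and let $n_*$ be the least such index. By (\ref{start}),
$\eps n_*>R+4$, and $h$ solves the Euler equations for $X<n_*-1$. The
flow force
$$
 S(X)=\int_0^1\Big(K\,\frac{1-(Dh)^2}{2h_s}+(B-\gamma h)h_s\Big)ds
$$
is constant for $(R+1)/\eps<X<n_*-1$. Indeed $Dh\in V$ there, so that
$$
 DS=\int_0^1\Big(\Pi\,(Dh)_s-\gamma h_sDh-D\Big(\frac{K\,Dh}{h_s}\Big)Dh\Big)ds=0 .
$$
In this region $h=H+v$, where $H=H_+(\lambda_{app}(\tau))$. Let $S_H$ be
the flow force of $H$. The term of $S-S_H$ which is linear in $v$ is
$e(H,\lambda)[v]=0$. Since $|\tau|\leq\eta$, Taylor's formula gives
$$
 S-S_H=\frac12\Big(a^+(v,v)-\int_0^1r^+(Dv)^2ds\Big)+O(\eta^3).
$$
The quadratic form is $-\cE/2$ plus a quadratic form in $v_h$. We
average over $|X-n|<1$ and use (\ref{vh}) and (\ref{vE}) to find
$$
 S-S_H=-\tfrac12\cE(n)+O(\eps^2\eta^2)
 \qquad\mbox{for }(R+3)/\eps\leq n\leq n_*-2 .
$$
For the least such $n$, (\ref{start}) gives $\cE(n)=O(\eps^2\eta^2)$. As
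$S$ is constant, also $\cE(n_*-2)=O(\eps^2\eta^2)$. Then (\ref{vE})
gives $|v|_{n_*}\lesssim\eps\eta$, with a constant independent of $n_*$.
This is a contradiction for small $\eps$.

{\bf Step 4.} \emph{Conclusion.} For each $N\geq4$ and all
$\eps\leq\eps_N$ we have obtained an exact solution. It has properties
\emph{ii} and \emph{iii} by (\ref{trunc}). Since
$H^{N+1}(\cS_n)\subset C^{N-1}$ and $\partial_x=\eps^{-1}D$, it
satisfies
$$
 \Vert h-h^{(N)}\Vert_{C^{N-1}(\cS)}+|\lambda-\lambda^{(N)}|\leq C_N\eps^N .
$$
We may assume that $\eps_N$ decreases to zero and that
$\eps_N(C_N+\Vert h_N\Vert_{C^N}+|\lambda_N|)\leq1$. For
$\eps_{N+1}<\eps\leq\eps_N$, let $(h_\eps,\lambda_\eps)$ be the solution
constructed at order $N$. It differs from $(h^{(N)},\lambda^{(N)})$ by
at most $\eps^{N-1}$. For $\max(p,4)\leq i\leq N$, the $i$-th term of
this sum is at most $\eps^{2i-1}$ in $C^p\times\R^\kappa$. Property
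\emph{i} follows.
\end{proof}

\subsection{Selection of the Fluxes}

The next result shows that the controls determine the fluxes beyond the
hydrostatic approximation, whatever happens outside $[-R,R]$.

\begin{theorem}\label{select}
Let $h_0$ be a regular hydraulic flow. Let $(h_\eps,\lambda_\eps)$ solve
(\ref{E})--(\ref{bc}) for $|x|\leq R$ and converge uniformly to
$(h_0,0)$. Assume that
$\limsup_{\eps\to0}\Vert h_\eps\Vert_{C^p}<\infty$ for every $p$. Then
property i of Theorem \ref{main} holds on $[-R,R]\times[0,1]$.
\end{theorem}

\begin{proof}
Let $\delta_p=\Vert h_\eps-h^{(N)}\Vert_{C^p}+|\lambda_\eps-\lambda^{(N)}|$,
$p\geq1$. By interpolation, $\delta_p\to0$, and
$\delta_{p+3}\lesssim\delta_p^\vartheta$ for every $\vartheta<1$. By
(\ref{rep}) and Taylor's formula, the difference
$(h_\eps-h^{(N)},\lambda_\eps-\lambda^{(N)})$ solves (\ref{lh}) with
$\Vert f\Vert_{C^{p+1}}\lesssim\delta_{p+3}^2+\eps^2\delta_{p+3}+\eps^{2N+2}$.
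Lemma \ref{linhyd} gives
$$
 \delta_p\lesssim\delta_p^{2\vartheta}+\eps^2\delta_p^\vartheta+\eps^{2N+2}.
$$
For $\vartheta>1/2$ the first term is absorbed, and Young's inequality
yields $\delta_p\lesssim\eps^{2/(1-\vartheta)}+\eps^{2N+2}$. It remains
to take $\vartheta$ close to $1$.
\end{proof}

\subsection{Maximal Exchange over a Sill}

Regularity will be checked by means of the following lemma. The top is
here a free surface or a flat lid.

\begin{lemma}\label{fold}
Let $H(\sigma,\lambda)$ be a smooth family of parallel flows, which end
on the lid if there is one. Assume that $\partial_\sigma H$ is never the
zero function, and let $\beta(\sigma,\lambda)$ be the value of $H$ at
$s=0$. Let $h_0(x,\cdot)=H(\sigma(x),0)$ be a hydraulic flow. Its
controls are the points $x_k$ at which $\beta_\sigma(\sigma(x_k),0)=0$.
It is regular if $\beta_{\sigma\sigma}\neq0$ and $\sigma'\neq0$ at these
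points and the matrix $\partial_{\lambda_l}\beta(\sigma(x_k),0)$ is
invertible.
\end{lemma}

\begin{proof}
Let $\psi$ satisfy the conditions which define $V$, except possibly
$\psi(0)=0$. By (\ref{SL}),
$a_x(\psi,\varphi_j)=m_j\int r\varphi_j\psi-\pi_j(0)\psi(0)$.
Differentiating $e(H(\sigma,\lambda),\lambda)=0$ therefore gives
$$
 m_j\int_0^1r\varphi_j\,\partial_\sigma H\,ds=\pi_j(0)\beta_\sigma,\qquad
 \mbox{and}\quad\partial_\lambda e[\varphi_j]=\pi_j(0)\partial_\lambda\beta
 \ \mbox{ if }m_j=0 .
$$
Recall that $\pi_j(0)\neq0$. If $m_j=0$, then $\beta_\sigma=0$.
Conversely, if $\beta_\sigma=0$, then $\partial_\sigma H\in V$ is a null
vector of $a_x$, and hence a nonzero multiple of some $\varphi_j$. Near
such a point, $m_j$ is thus the product of $\beta_\sigma$ and a smooth
nonvanishing function. The second identity shows that the rows of $T$
are nonzero multiples of those of the given matrix.
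\end{proof}

Consider two homogeneous irrotational layers, as in Example \ref{ex2},
under the lid $z=0$. Their fluxes $q_i=u_id_i$ have a prescribed nonzero
ratio, which is negative for an exchange flow. The depth $d=-b>0$ is
assumed to satisfy
\begin{equation}\label{sill}
 \begin{array}{l}
 d\mbox{ attains its maximum only at }x_1
 \mbox{ and its minimum only at }x_2>x_1,\\
 d''(x_1)<0<d''(x_2).
 \end{array}
\end{equation}
Thus $x_1$ is the deepest point of a basin and $x_2$ is the crest of a
sill. We take $K$ and $B$ constant in each layer. The parallel flows are
then the piecewise linear functions for which the pressure is
continuous, that is,
\begin{equation}\label{bern}
 \frac{\rho_1q_1^2}{2d_1^2}=B_1-B_2+Gd_2+\frac{\rho_2q_2^2}{2d_2^2},
 \qquad G=g(\rho_1-\rho_2).
\end{equation}
Define $A,l>0$ and $c$ by
$$
 A^2=\frac{\rho_1q_1^2}{\rho_2q_2^2},\qquad \rho_2q_2^2=Gl^3,\qquad
 B_1-B_2=\tfrac12Glc .
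$$
The number $A$ is given, while $l$ and $c$ are unknown. The solutions of
(\ref{bern}) are $d_2=l\sigma$, $d_1=ly$, and the total depth is
$l\Delta$, where
$$
 y(\sigma,c)=\frac A{\sqrt{c+2\sigma+\sigma^{-2}}},\qquad
 \Delta(\sigma,c)=\sigma+y(\sigma,c).
$$

\begin{theorem}\label{exch}
Let $\rho_1>\rho_2>0$ and $q_1/q_2\neq0$ be given, and assume
(\ref{sill}).
\begin{enumerate}
\item[i.] There are unique $l_0>0$ and $c_0>-3$ such that
$l_0\Delta(\cdot,c_0)$ has a local maximum equal to $d(x_1)$ and a local
minimum equal to $d(x_2)$. The equation $l_0\Delta(\sigma,c_0)=d(x)$ has
a smooth solution $\sigma(x)$ which defines a regular hydraulic flow.
This flow is subcritical on $(x_1,x_2)$ and supercritical outside
$[x_1,x_2]$.
\item[ii.] For every small $\eps$, the two-layer Euler equations have a
steady solution, irrotational in each layer and with the given ratio of
fluxes. It converges exponentially to uniform streams at both ends. Its
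interface is $z=-l_0\sigma(\eps X)+O(\eps^2)$, uniformly in $X$, and
$$
 \rho_2q_2^2=g(\rho_1-\rho_2)\,l_0^3+O(\eps^2).
$$
The interface and the fluxes have complete expansions in $\eps^2$.
\item[iii.] Let the lid be replaced by a free surface with $\rho_a=0$,
and let $\nu=1-\rho_2/\rho_1$ be small enough, depending on $d$ and
$q_1/q_2$. There is again a regular hydraulic flow with controls $x_1$
and $x_2$. For every small $\eps$ it is realized by a solution which is
irrotational in each layer and has properties i and ii of Theorem
\ref{main}.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $A=1$ and $d(x_1)/d(x_2)\to\infty$. Then $c_0\to-3$, and numerically
the local minimum of $\Delta$ tends to $2.849$, at $\sigma\approx1.782$.
The lower layer thus has thickness $0.375\,d(x_2)$ at the crest, and
$|q_2|\approx0.208\sqrt{g'd(x_2)^3}$ with $g'=G/\rho_2$. These are the
values found by Farmer and Armi \cite{FA} for an infinitely deep basin.
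\end{remark}

\begin{proof}
{\bf Step 1.} \emph{The function $\Delta$.} Let $c>-3$, so that $\Delta$
is defined for all $\sigma>0$ and runs from $0$ to $\infty$. We have
$\Delta_\sigma=1-(1-\sigma^{-3})y^3/A^2$. This is positive for
$\sigma\leq1$. For $\sigma>1$, it is a smooth positive multiple of
$c-\Sigma(\sigma)$, where
$$
 \Sigma(\sigma)=\big(A(1-\sigma^{-3})\big)^{2/3}-2\sigma-\sigma^{-2}.
$$
This function is strictly concave on $(1,\infty)$, with $\Sigma(1)=-3$,
$\Sigma'(1^+)=+\infty$ and $\Sigma(\infty)=-\infty$. Let $c_*$ be its
maximum. For $c\geq c_*$, $\Delta$ is increasing. For $-3<c<c_*$, it has
exactly two critical points $1<\sigma_1<\sigma_2$, which are a
nondegenerate maximum and a nondegenerate minimum.

The ratio $\varrho(c)=\Delta(\sigma_1,c)/\Delta(\sigma_2,c)$ tends to
$1$ as $c\to c_*$. It tends to $\infty$ as $c\to-3$, because
$\Delta(\sigma_1,c)\geq\Delta(1,c)\to\infty$ while $\sigma_2$ has a
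finite limit larger than $1$. Moreover
\begin{equation}\label{dc}
 \partial_c\log\Delta=-\frac{y^3}{2A^2(\sigma+y)} .
\end{equation}
Since $y$ decreases in $\sigma$ for $\sigma>1$, so does
$y^3/(\sigma+y)$. Hence $\varrho'<0$. The equation
$\varrho(c_0)=d(x_1)/d(x_2)$ therefore determines $c_0$, and then $l_0$.
It also follows that the map from $(l,c)$ to the two critical values of
$l\Delta$ has an invertible differential.

{\bf Step 2.} \emph{The hydraulic flow.} Solve
$l_0\Delta(\sigma,c_0)=d(x)$ with $\sigma\leq\sigma_1$ for $x\leq x_1$,
with $\sigma_1\leq\sigma\leq\sigma_2$ on $[x_1,x_2]$, and with
$\sigma\geq\sigma_2$ for $x\geq x_2$. By (\ref{sill}), $\sigma(x)$ is
well defined, and it is a critical point of $\Delta$ only at $x_1$ and
$x_2$. The Morse lemma, applied to both sides of the equation, shows
that $\sigma$ is smooth there and that $\sigma'(x_k)>0$. Take
$\lambda=(l-l_0,c-c_0)$, with $B_2=0$. Then $\beta=-l\Delta$, and the
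flow is regular by Step 1 and Lemma \ref{fold}. The quantity in Example
\ref{ex2} equals $GA^2y^{-3}\Delta_\sigma$, which gives the sign of
$m_1$. This proves \emph{i}, and \emph{ii} follows from Theorem
\ref{main}.

{\bf Step 3.} \emph{The free surface.} With $B_2=0$, the surface of a
parallel flow is at $z=-q_2^2/(2gd_2^2)$. The continuity of the pressure
at the interface then gives (\ref{bern}) with $\rho_2q_2^2$ replaced by
$\rho_1q_2^2$. Make the same replacement in the definitions of $A$ and
$l$. One finds
$$
 \beta=-l\Big(\Delta(\sigma,c)+\frac\nu{2\sigma^2}\Big).
$$
Fix a compact interval in $(0,\infty)$ whose interior contains the range
of $\sigma(x)$ for $\nu=0$. On it, the new term is a small smooth
perturbation. The two nondegenerate critical points persist, and no
others appear. By the last assertion of Step 1, the critical values can
still be made equal to $b(x_1)$ and $b(x_2)$, and their differential in
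$(l,c)$ remains invertible. The construction of $\sigma(x)$ and the
proof of regularity are then those of Step 2, and Theorem \ref{main}
applies.
\end{proof}

\begin{remark}
The hydraulic flow in \emph{i} is maximal in the classical sense. Take
another one, with the same $A$, which is nowhere supercritical on
$[x_1,x_2]$. It attains both depths $d(x_1)$ and $d(x_2)$ on the branch
$\Delta_\sigma\leq0$, which forces $c\leq c_0$. By (\ref{dc}), the
minimum of $\Delta$ on this branch decreases in $c$, and hence
$l\leq l_0$.
\end{remark}

\subsection{Downslope Winds}

In Smith's model \cite{Smith}, one continuously stratified layer flows
under a well mixed fluid at rest, of density $\rho_a>0$. The upstream
depth is normalized to $1$. For a constant $l>0$ we take
\begin{equation}\label{smith}
 \gamma=l^2(1-s),\qquad K=1+\lambda,\qquad
 B=\tfrac12\big(K+l^2(1-s^2)\big).
\end{equation}
The undisturbed stream $h=s$ is a parallel flow for all $\lambda$. Its
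density is linear in $z$ and $\rho|U|^2=K$ is constant, so that
$\lambda$ measures the wind speed.

\begin{theorem}\label{wind}
Let $l=\pi/2+2\pi n+t_0$, where $n\geq0$ is an integer and $0<t_0<1$.
Let $b\geq0$ be smooth and compactly supported. Assume that its maximum
is attained at a single point, is nondegenerate, and equals
$$
 \frac1l\,\max_{0\leq t\leq t_0}\frac{(t_0-t)\sin t}{1+\sin t}.
$$
For every small $\eps$ there is a solution of the Euler equations with
the data (\ref{smith}) and $\lambda=O(\eps^2)$ which converges
exponentially to $h=s$ as $x\to-\infty$. It is within $O(\eps^2)$ of a
hydraulic flow controlled at the summit. For $x\geq R$, its top
streamline is at height $1-t_0/l+O(\eps^2)$.
\end{theorem}

\begin{remark}
Upstream one has $m_j=(j-\frac12)^2\pi^2-l^2$, so that $2n+1$ modes are
subcritical. As there is only one control, at least $2n$ modes are
subcritical in the whole channel.
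\end{remark}

\begin{proof}
Write the inverse of a parallel flow as $s=z-\delta(z)$. Its equation
becomes $K\delta''+l^2\delta=0$, with $\delta'=0$ at the top. A change
of $\lambda$ thus amounts to replacing $l$ by $l/\sqrt K$. For
$\lambda=0$ and $|l\sigma|<1$, the function
$\delta=\sigma\cos(l(z-1-\sigma))$ defines a parallel flow $H(\sigma,0)$
with top at $1+\sigma$. In particular $\partial_\sigma H\neq0$. Its
bottom $\beta$ is the unique root of
\begin{equation}\label{root}
 \beta=\sigma\cos\big(l(1+\sigma-\beta)\big).
\end{equation}
Setting $l(1+\sigma-\beta)=\pi/2+2\pi n+t$, we obtain the arc
$$
 l\sigma=-\frac{t_0-t}{1+\sin t},\qquad
 l\beta=\frac{(t_0-t)\sin t}{1+\sin t},\qquad 0\leq t\leq t_0 .
$$
On it $|l\sigma|<1$ and $d\sigma/dt>0$. The function $\beta$ has simple
zeros at both ends, and $(\log\beta)_{tt}<0$ in between. It therefore
has a single critical point, which is a nondegenerate maximum.

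As in Step 2 of the preceding proof, the equation $\beta=b(x)$ has a
smooth solution which goes from $t=t_0$ upstream to $t=0$ downstream,
with $\sigma'\neq0$ at the summit. Differentiating (\ref{root}) at fixed
$\sigma$ gives
$$
 (1-l\sigma\cos t)\,\partial_l\beta=-\sigma(1+\sigma-\beta)\cos t,
$$
which is not zero at the summit. The flow is regular by Lemma
\ref{fold}, and Theorem \ref{main} applies, with $H_-(\lambda)=s$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{scalar}}\label{app}

Write $m=m_j$, $M=-D^2+m$ and $\mu=1/\omega$, and let $k$ range over the
zeros of $m$. If $\omega=e^{\langle x\rangle}$, then $m\geq m_1$ is
positive somewhere. For a real function $\beta\in C_c^\infty(\R)$, set
$$
 f=M\beta,\qquad Y=\Vert\beta\Vert_{H^1_\mu},\qquad
 Z=\frac1\eps\Vert\mu f\Vert+\frac1{\sqrt\eps}\sum_k\Big|\int\theta_k\beta\,dx\Big| .
$$
Steps 1 to 4 establish the adjoint estimate
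\begin{equation}\label{adj}
 Y\lesssim Z .
\end{equation}

\noindent{\bf Step 1.} \emph{The region $m>0$.} Multiplying $M\beta=f$
by $\mu^2\beta$ and integrating gives
\begin{equation}\label{A1}
 Y\lesssim\Vert\mu\beta\Vert+\eps Z .
\end{equation}
Let $\chi$ be a fixed smooth function, bounded together with its
derivative, and supported where $m\geq c>0$. The multiplier
$\chi^2\mu^2\beta$ gives
\begin{equation}\label{A2}
 \Vert\chi\mu(\beta,D\beta)\Vert\lesssim\eps(Z+Y).
\end{equation}

\noindent{\bf Step 2.} \emph{The amplitude of the wave at a control.}
Let $y$ be the endpoint of $I_k$ at which $m<0$, and $y'$ the other one.
We claim that
\begin{equation}\label{A3}
 |\beta(y)|+|D\beta(y)|\lesssim Z+\sqrt\eps\,Y .
\end{equation}
The weight plays no role on $I_k$, so we may assume by reflection that
$y<x_k<y'$.

Let $\Psi=\Ai+i\Gi$, where $\Gi$ is Scorer's function. We use the
following standard facts (see \cite[Chapter 11]{Olver}).
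\begin{itemize}
\item $\Psi''-t\Psi=-i/\pi$, and $\Ai\Bi'-\Ai'\Bi=1/\pi$.
\item As $t\to+\infty$, $\Psi=O(t^{-1})$ and $\Psi'=O(t^{-2})$.
\item As $t\to-\infty$, $\Ai$ and $\Bi$ are $O(|t|^{-1/4})$ and their
derivatives are $O(|t|^{1/4})$. Moreover $\Gi-\Bi=O(|t|^{-1})$ and
$\Gi'-\Bi'=O(|t|^{-2})$.
\end{itemize}
Since the zero of $m$ is simple, there is a smooth function $\zeta$ on
$I_k$ with $\zeta'>0$ and $\zeta\zeta'^2=m$ (Langer's variable). Put
$$
 u=\eps^{-1/6}\zeta'^{-1/2}\,\Psi(\eps^{-2/3}\zeta).
$$
A direct computation gives
$$
 Mu=\frac i\pi\sqrt\eps\,\zeta'^{3/2}-\eps^2\zeta'^{1/2}(\zeta'^{-1/2})''\,u .
$$
We have $|u|\lesssim|\zeta|^{-1/4}$, so $u$ is bounded in $L^2(I_k)$. On
compact subsets of $(x_k,y']$, both $u$ and $Du$ are $O(\sqrt\eps)$. At
$y$ they are $O(1)$, and
$$
 {\rm Im}\,(\bar u\,Du)(y)=(\Ai\Gi'-\Ai'\Gi)\big(\eps^{-2/3}\zeta(y)\big)
 \longrightarrow\frac1\pi .
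$$
Because $\beta$ is real, it follows that
$|\beta(y)|+|D\beta(y)|\lesssim|W|$, where
$W=(u\,D\beta-\beta\,Du)(y)$.

Let $\chi$ be smooth, equal to $1$ near $[y,x_k]$ and to $0$ near $y'$.
Green's formula reads
$$
 \eps W=\int_y^{y'}\big(\chi uf-\beta\,M(\chi u)\big)dx .
$$
Since $[M,\chi]u=O(\eps^{3/2})$, we deduce that
$$
 |W|\lesssim Z+\sqrt\eps\,Y+\frac1{\sqrt\eps}\Big|\int_y^{y'}\chi\zeta'^{3/2}\beta\,dx\Big| .
$$
As $\theta_k(x_k)=1$, we can write
$\chi\zeta'^{3/2}=\zeta'(x_k)^{3/2}\theta_k+m\psi$, where $\psi$ is
smooth on $I_k$ and vanishes near $y'$. The term containing $\theta_k$
contributes $O(Z)$ to the bound on $|W|$. For the other one, the
equation gives
$$
 \int_y^{y'}m\psi\beta=\int_y^{y'}\psi f-\eps\,\psi(y)D\beta(y)
 -\eps\int_y^{y'}\psi'D\beta=O\big(\eps(Z+|W|+Y)\big).
$$
Hence $|W|\lesssim Z+\sqrt\eps\,(Y+|W|)$, and (\ref{A3}) follows.

\medskip
\noindent{\bf Step 3.} \emph{The neighborhood of a control.} The
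function $\cE=(D\beta)^2-m\beta^2$ satisfies
\begin{equation}\label{A4}
 \partial_x\cE=-m'\beta^2-\frac2\eps f\,D\beta .
\end{equation}
In the setting of Step 2 we have $m'\geq c>0$ on $I_k$. Let $y''$ be the
midpoint of $[x_k,y']$. Integrate (\ref{A4}) from $y$ to a point of
$[y'',y']$ and average over this point. By (\ref{A2}) and (\ref{A3}),
\begin{equation}\label{A5}
 \int_y^{y''}\beta^2dx\lesssim Z^2+\eps Y^2+ZY .
\end{equation}

\noindent{\bf Step 4.} \emph{The region $m<0$.} The set
$\{m<0\}\setminus\bigcup_kI_k$ is a finite union of intervals. Let
$\mathcal I$ be one of them. On $\mathcal I$, the function $\cE$ is
comparable to $\beta^2+(D\beta)^2$, and each finite endpoint of
$\mathcal I$ satisfies (\ref{A3}). As $m'$ has compact support,
(\ref{A4}) and Gronwall's lemma give
$$
 \sqrt{\cE(x)}\lesssim\sqrt{\cE(y)}+\frac1\eps\Big|\int_y^x|f|\,dx'\Big|
 \qquad(x\in\mathcal I)
$$
for either endpoint $y$ of $\mathcal I$.

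If $\mu=e^{-\langle x\rangle}$, we take for $y$ a finite endpoint. There
is one because $m$ is positive somewhere. If $\mu=e^x$, we take the
right endpoint. When this is $+\infty$, the term $\cE(y)$ is zero. In
all cases
$$
 \mu(x)\lesssim e^{-|x-x'|}\mu(x')\qquad\mbox{for $x'$ between $x$ and $y$}.
$$
Young's inequality for convolutions and (\ref{A3}) then yield
$\Vert\mu\beta\Vert_{L^2(\mathcal I)}\lesssim Z+\sqrt\eps\,Y$. Adding
these bounds to (\ref{A2}) and (\ref{A5}), and using (\ref{A1}), we get
$Y^2\lesssim Z^2+\eps Y^2+ZY$. This proves (\ref{adj}).

\medskip
\noindent{\bf Step 5.} \emph{Duality.} Let $F\in H^{-1}_\omega$. By
(\ref{adj}), the functional
$$
 \Big(\mu M\beta,\ \Big(\int\theta_k\beta\Big)_k\Big)\longmapsto\langle F,\beta\rangle
$$
is well defined on a subspace of the product of $L^2(\R)$ and a
Euclidean space, and its norm is $O(\eps^{-1}\Vert F\Vert_{H^{-1}_\omega})$.
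Let $(\omega\alpha,\tau)$ be its Riesz representative in the closure of
this subspace. It depends linearly on $F$, and
$$
 M\alpha+\sum_k\tau_k\theta_k=F,\qquad
 \Vert\omega\alpha\Vert+|\tau|\lesssim\eps^{-1}\Vert F\Vert_{H^{-1}_\omega}.
$$
Finally, $\alpha=(1-D^2)^{-1}\big(F-\sum_k\tau_k\theta_k+(1-m)\alpha\big)$,
and $(1-D^2)^{-1}$ is uniformly bounded from $H^{-1}_\omega$ to
$H^1_\omega$. Hence $\alpha$ satisfies the same bound in $H^1_\omega$.
\qed

\end{document}
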